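\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\op}[1]{\mbox{\textit{#1}}}
\newcommand{\Insert}{\op{insert}}
\newcommand{\Decrease}{\op{decrease}}
\newcommand{\Delete}{\op{delete}}
\newcommand{\Findmin}{\op{find-min}}
\newcommand{\Select}{\op{select}}
\newcommand{\Extend}{\op{extend}}
\newcommand{\Merge}{\op{merge}}
\newcommand{\Reduce}{\op{reduce}}
\newcommand{\Carry}{\op{fix-carry}}
\newcommand{\Borrow}{\op{fix-borrow}}

\newtheorem{fact}{Fact}
\newenvironment{algo}[1]
  {\par\medskip\hrule\smallskip\noindent\textbf{Algorithm} #1\par
   \smallskip\hrule\begin{enumerate}}
  {\end{enumerate}\hrule\medskip}

\begin{document}

\title{Minimum Arborescences in $O(m+n\lg\lg n)$ Time via Extended Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study the problem of finding a minimum-weight arborescence (a directed
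minimum spanning tree) in a graph with $n$ vertices, $m$ edges, and integer
weights. On a word RAM, the best deterministic bounds have been
$O(m+n\lg n)$, due to Gabow, Galil, Spencer, and Tarjan, and $O(m\lg\lg n)$,
due to Mendelson, Tarjan, Thorup, and Zwick. Neither matches Thorup's
$O(m+n\lg\lg n)$ bound for shortest paths. The obstacle is that up to
$\Theta(m)$ edges have to be discarded from the priority queues. We close the
gap with a deterministic algorithm that takes $O(m+n\lg\lg n)$ time and linear
space. It uses an integer priority queue organized as a redundant counter
whose radices grow doubly exponentially. In this queue, deletions that arrive
in a burst share the cost of the borrows they cause. As a consequence, all the
edges leaving a vertex can be discarded at a total extra cost of
$O(\lg\lg n)$. Any further improvement would carry over to finding a shortest
path between two vertices of a directed graph.
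\end{abstract}

\section{Introduction}

An \emph{arborescence} of a directed graph is a spanning tree whose edges all
point away from a given root $r$. In the minimum-arborescence problem the
edges have weights, and an arborescence of least total weight is sought. The
problem is at least as hard as finding a shortest path: if the weights are
non-negative and we add an edge of weight zero from a vertex $t$ to every
other vertex, a minimum arborescence weighs exactly the distance from $r$ to
$t$. The natural target is therefore the time needed for shortest paths. For
integer weights, the best deterministic bound that we know for that problem is
Thorup's $O(m+n\lg\lg n)$ \cite{Tho04}, where $n$ is the number of vertices
and $m$ the number of edges. To our knowledge, it has remained open whether
minimum arborescences can be found within this bound, or even in
$O(m)+o(n\lg n)$ time. We show that they can.

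The fast algorithms all implement the contraction method of Chu and Liu
\cite{CL65}, Edmonds \cite{Edm67}, and Bock \cite{Boc71}. Tarjan \cite{Tar77}
(see also \cite{CFM79}) obtained $O(m\lg n)$ time with meldable priority
queues. Gabow et al.~\cite{GGST86} reached $O(m+n\lg n)$ by extending
Fibonacci heaps \cite{FT87} with an operation that moves an item from one heap
to another. For integer weights, Fredman and Willard \cite{FW94} solved the
undirected problem in linear time. For the directed problem, Mendelson et
al.~\cite{MTTZ06} showed how to add melding to any priority queue at almost no
cost, and derived a deterministic $O(m\lg\lg n)$ bound and an expected
$O(m\sqrt{\lg\lg n})$ bound. Their algorithm pays for one deletion per edge.
That of Gabow et al.\ avoids this, but its move operation depends on carrying
a heap-ordered subtree along with the item, and the fast integer queues are
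not built from such trees. Our interest is in the asymptotic bound; we make no
claim of practicality.

We use the terminology of the priority queue of Elmasry and Katajainen
\cite{EK11}, with which ours shares two principles. The first is to control the
structure by an \emph{extended counter} \cite{CK77,KST02}, and to keep the
counter apart from the rest of the logic. Such a counter uses the digits
$\{0,1,2,3\}$. An overflow is repaired by a \Carry{} and an underflow by a
\Borrow{}, and the spare digit values keep a carry from provoking an immediate
borrow. Increments and decrements at arbitrary positions can then be mixed
freely. The second principle, which goes back to Brodal \cite{Bro96}, is to
tolerate \emph{violations}. An object that may be out of place is put on a
list guarded by some part of the structure, and is dealt with when doing so is
cheap.

In \cite{EK11} the counter bounds the work of each operation. Ours serves a
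different purpose. However many decrements arrive in a row, only the next
borrow at each position has to be charged to them. With doubly exponential
radices, this makes a burst of deletions cheaper than the same deletions made
one at a time. The contraction method produces its deletions in bursts, and
the savings add up to what we need.

The paper contributes the following.
\begin{enumerate}
\item We arrange the contraction method so that its priority queues see only
  $O(n)$ deletions, apart from those made in queues that are temporarily out
  of use (\S\ref{sec:structure} and \S\ref{sec:operations}).
\item We describe an integer priority queue in which a burst of deletions has
  a reduced cost (\S\ref{sec:counter}).
\item We show that the costs caused by one vertex in different queues
  telescope (\S\ref{sec:analysis}). This gives the bound in the last row of
  Table~\ref{table:results}. It is linear for $m=\Omega(n\lg\lg n)$, whereas
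  the earlier bounds are linear only for $m=\Omega(n\lg n)$.
\end{enumerate}

\begin{table}[tb]
\caption{Running times for finding a minimum arborescence.
\label{table:results}}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Algorithm} & Weights & Type & Time\\
\hline
Tarjan \cite{Tar77} & real & deterministic & $O(\min\{m\lg n,\,n^2\})$\\
\hline
Gabow et al.~\cite{GGST86} & real & deterministic & $O(m+n\lg n)$\\
\hline
Mendelson et al.~\cite{MTTZ06} & integer & deterministic & $O(m\lg\lg n)$\\
\hline
Mendelson et al.~\cite{MTTZ06} & integer & randomized &
  $O(m\sqrt{\lg\lg n})$\\
\hline
This paper & integer & deterministic & $O(m+n\lg\lg n)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Several ingredients are borrowed. The order of the contractions is that
of Gabow et al.~\cite{GGST86}, and the violations of \S\ref{sec:structure} are
their passive edges; unlike them, we leave these edges in the queues. Levels
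of doubly exponential size, with a constant-time search among the levels and
linear-time splitting within them, are the basis of Thorup's queue
\cite{Tho04}, and our bounds for single operations are no better than his.
Bundling elements into groups of logarithmic size to make melding affordable
is a standard device. A comparison-based counterpart of our bound for bursts
was given by Sandlund and Zhang \cite{SZ22}.

We work on a word RAM with multiplication and word length $w\geq\lg n$, and
each weight fits in a word. As usual, a few constants that depend only on $w$
are available, and keys of $O(w)$ bits count as single words. Besides
linear-time median finding \cite{BFPRT73}, we use three published results.

\begin{fact}[Han and Thorup \cite{HT02}]\label{fact:split}
A set of $p$ distinct keys can be split, deterministically in $O(p)$ time and
space, into a sequence of subsets of size at most $\sqrt p$ such that all keys
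of each subset are smaller than all keys of the next.
\end{fact}

\begin{fact}[P\u{a}tra\c{s}cu and Thorup \cite{PT14}; see also \cite{FW94}]
\label{fact:fusion}
A set of $w^{O(1)}$ distinct keys can be maintained deterministically in
linear space such that insertions, deletions, predecessor searches, and
finding the minimum take constant time. We call this structure a \emph{fusion
node}.
\end{fact}

\begin{fact}[Tarjan \cite{Tar75}]\label{fact:union}
On $n$ elements, $m\geq n$ finds and $n-1$ unions take $O(m\,\alpha(m,n))$
time, which is $O(m+n\lg\lg n)$.
\end{fact}

\section{Description of the Data Structure}\label{sec:structure}

We first simplify the input in linear time. We check that every vertex can be
reached from $r$, since otherwise there is no arborescence. We drop the loops,
the edges entering $r$, and all but the lightest of any set of parallel edges.
We add a constant to the weights to make them non-negative. Finally, we add an
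edge of weight zero from every other vertex to $r$. A minimum arborescence of
the new graph is also one of the old. From now on the graph is strongly
connected, $2\leq n\leq m\leq n^2$, and $c(e)\geq 0$ denotes the weight of
edge $e$.

The contraction method keeps the vertices partitioned into \emph{nodes}. Some
of the nodes form a \emph{path} $v_0,v_1,\ldots,v_k$, whose last node is the
\emph{top}. The other nodes are single vertices, called \emph{unvisited}. At
the start the path consists of $r$ alone. Each edge has a \emph{reduced
weight}, initially $c(e)$. The following \emph{round} is repeated until the
top contains all the vertices.
\begin{enumerate}
\item Among the edges entering $v_k$ from other nodes, select an edge $e(v_k)$
  of least reduced weight $y(v_k)$. Subtract $y(v_k)$ from the reduced weights
  of all these edges.
\item Let $u$ be the node containing the tail of $e(v_k)$. If $u$ is
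  unvisited, append it to the path. If $u=v_j$, replace $v_j,\ldots,v_k$ by
  their union.
\end{enumerate}
There are at most $2n-2$ rounds, and a minimum arborescence can be read off
from the selected edges in $O(n)$ time. This is classical; a proof is included
in the appendix. Our task is to carry out the rounds. We form each union by a
series of \emph{merges}, each uniting the last two nodes of the path, so there
are $n-1$ merges in all. The partition into nodes is kept in a union-find
structure.

With each node $v_j$ of the path we keep a \emph{heap} $H_j$, which is a set
of \emph{slots}. A slot stores an edge, has a key, and is \emph{owned} by a
node. The following rules hold between operations.

\begin{description}
\item[(a)] Let $u$ be a node that is unvisited or precedes $v_j$ on the path.
  If there is an edge from $u$ to $v_j$, then $u$ owns exactly one slot in
  $H_j$. The slot stores such an edge of least reduced weight, and its key is
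  that reduced weight. There are no other slots.
\item[(b)] The slots owned by a node form a stack, ordered as their heaps are
  along the path. The slot in the latest heap is uppermost.
\item[(c)] A slot that is not uppermost in its stack is a \emph{violation}.
  Each heap guards a doubly-linked list of its violations.
\end{description}

By rule (a), the minimum of $H_k$ is an edge that the next round may select.
The edges into $v_j$ from later nodes of the path are not represented. They
are not needed, because $v_j$ absorbs all later nodes before another edge into
it is selected. A violation competes with the slot above it in its stack. We
cannot tell which of the two is better until their heaps are merged, since the
keys of the later heap are still being reduced.

Let $L=\lceil\lg n\rceil$. Internally, a heap has three tiers.

\begin{description}
\item[Chunks.] The slots are grouped into \emph{chunks} of at most $L$ slots.
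  A slot never changes its chunk. Each chunk keeps its slots in a fusion node,
  ordered by key.
\item[Clusters.] The chunks are grouped into \emph{clusters} of fewer than
  $2L$ chunks. Each cluster keeps its non-empty chunks in a fusion node,
  ordered by their minimum keys. One cluster of the heap is \emph{open} and
  has fewer than $L$ chunks. The others are \emph{closed} and have at least
  $L$ chunks.
\item[Queue.] The non-empty closed clusters, keyed by their minima, are the
  elements of a priority queue that supports \Insert{}, \Decrease{},
  \Delete{}, and \Findmin{}. This queue is described in \S\ref{sec:counter}.
\end{description}

Ties in a fusion node are broken by identifiers. The \emph{mass} $\mu(H)$ of a
heap $H$ is its number of closed clusters. Chunks and clusters that have run
out of slots are still counted, so the mass of a heap never decreases.

Every slot, chunk, and cluster points to the object containing it. Every
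chunk, cluster, and heap has an \emph{offset}, and the key of a slot is the
sum of a value stored in the slot and the three offsets above it. The fusion
node or queue of an object sees the keys without the offsets of that object
and of those above it. Hence each of the following takes constant time, plus
the queue operations indicated.
\begin{itemize}
\item Finding the key or the heap of a slot.
\item Subtracting a number from all the keys of a heap.
\item Finding a minimum slot of a heap (one \Findmin{}).
\item Lowering the key of a slot (at most one \Decrease{}).
\item Removing a slot (at most one \Delete{} and one \Insert{}, to give its
  cluster a new key).
\item Closing a cluster (at most one \Insert{}).
\item Moving a chunk between open clusters, or a cluster out of a heap whose
  queue has been dismissed into another heap (at most one \Insert{}). The
  offset of the moved object is adjusted so that no key changes.
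\end{itemize}
All stored numbers will be at most $n^{O(1)}$ times the largest weight in
absolute value, and so they have $O(w)$ bits.

Two heaps $A$ and $B$ with $\mu(A)\geq\mu(B)$ are \emph{joined} as follows.
The queue of $B$ is dismissed, and the closed clusters of $B$ are moved to
$A$. Of the two open clusters, the one with fewer chunks moves all its chunks
to the other, which becomes the open cluster of $A$. If this cluster now has
at least $L$ chunks, it is closed and an empty cluster is opened. Chunks are
created only when a vertex is appended to the path, and a vertex of in-degree
$g$ will create at most $\lceil g/L\rceil$ of them.

\begin{lemma}\label{lem:join}
The sum of $\min\{\mu(A),\mu(B)\}$ over all joins is $O(m)$. Apart from the
time spent inside the queues, all the joins take $O(m+n\lg\lg n)$ time.
\end{lemma}

\begin{proof}
There are at most $K=n+m/L$ chunks, and so at most $K/L$ clusters are ever
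closed. Whenever a closed cluster is moved, the mass of its heap at least
doubles. It is therefore moved $O(\lg K)=O(L)$ times. The sum in question
counts these moves, and is thus $O(K)=O(m)$.

A chunk is moved only while its cluster has fewer than $L$ chunks, and each
move at least doubles that number. The chunks are therefore moved
$O(K\lg(2L))=O(m+n\lg\lg n)$ times in total. The remaining work is constant
per join.
\qed
\end{proof}

\section{Contraction Operations}\label{sec:operations}

The algorithm starts with $\Extend(r)$ on an empty path. A round consists of a
\Select{}, followed by either one \Extend{} or a series of \Merge{} operations.

\begin{description}
\item[$\Select()$:] Find a minimum slot of $H_k$. Its edge is $e(v_k)$, its
  key is $y(v_k)$, and its owner is the node $u$. Subtract $y(v_k)$ from all
  the keys of $H_k$. The slot itself stays in the heap.

\item[$\Extend(x)$:] The unvisited vertex $x$ is appended to the path in three
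  steps.
  \begin{enumerate}
  \item Remove every slot owned by $x$ from its heap, from its stack, and from
    any violation list that contains it.
  \item For each edge entering $x$, find the node that contains its tail.
    Using a scratch field in the nodes, keep only a lightest edge from each
    node. Create a slot with key $c(e)$ for each edge $e$ kept, and push it
    onto the stack of its owner. If this covers another slot, add the latter
    to the violation list of its heap.
  \item Cut the new slots into as few chunks as possible, and create an empty
    heap for $x$. Add the chunks one by one to the open cluster, closing it
    and opening a new one whenever it has $L$ chunks.
  \end{enumerate}

\item[$\Merge()$:] The nodes $v_{k-1}$ and $v_k$ are united in four steps.
  \begin{enumerate}
  \item If $v_{k-1}$ owns a slot, remove it. By rule (a), the only heap that
    can contain such a slot is $H_k$.
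  \item Name the heaps $H_{k-1}$ and $H_k$ as $A$ and $B$ so that
    $\mu(A)\geq\mu(B)$, and dismiss the queue of $B$.
  \item Reduce every violation guarded by $H_{k-1}$, as described below.
  \item Complete the join of $A$ and $B$, and unite the two nodes.
  \end{enumerate}
\end{description}

A \Select{} changes the keys and the reduced weights by the same amount, so it
preserves the rules. After $\Extend(x)$, the vertex $x$ is visited and
precedes no node, so it must own no slot; step 1 sees to this. The edges
entering $x$ still have their original weights, so step 2 creates exactly the
slots required by rule (a). It also restores rules (b) and (c).

\subsection*{Violation Reductions}

Let $\sigma$ be a violation of $H_{k-1}$. The slot $\sigma'$ above it in its
stack lies in a later heap, which can only be $H_k$, and so $\sigma'$ is
uppermost. One of the two slots is in $A$ and the other is in $B$. Call them
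$\sigma_A$ and $\sigma_B$.

\begin{description}
\item[Case 1.] The key of $\sigma_A$ is at most that of $\sigma_B$. Remove
  $\sigma_B$.
\item[Case 2.] The key of $\sigma_A$ is larger. Copy the edge of $\sigma_B$
  into $\sigma_A$, lower the key of $\sigma_A$ to that of $\sigma_B$, and
  remove $\sigma_B$.
\end{description}

In both cases $\sigma_A$ takes the place of the pair in the stack. It is
uppermost, and is not a violation.

After step 1 of a \Merge{}, every slot of the two heaps is owned by a node
that is unvisited or precedes $v_{k-1}$. If a node owns a slot in both heaps,
the one in $H_{k-1}$ is a violation. After step 3 the node therefore owns a
single slot in them, and this slot holds the better edge. The heap $H_k$ has
no violations, so the joined heap has none. The new top owns no slot. Thus all
three rules hold again.

Two properties of these operations are used later.
\begin{enumerate}
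\item A violation reduction causes no \Delete{}. The removal takes place in
  $B$, which has no queue any more, so it affects only two fusion nodes. A
  \Delete{} therefore occurs only in step 1 of \Extend{} or step 1 of
  \Merge{}.
\item Each edge gives rise to at most one slot, and each reduction removes a
  slot. Together with Lemma~\ref{lem:join}, this shows that there are $O(m)$
  queue operations. Adding Fact~\ref{fact:union}, the time spent outside the
  queues is $O(m+n\lg\lg n)$.
\end{enumerate}

\section{Extended Counters with Growing Radices}\label{sec:counter}

We now describe the priority queue. Let $t_0=16$ and
$t_{i+1}=t_i\lfloor\sqrt{t_i}\rfloor$. Then
\[
4t_i\leq t_{i+1},\qquad t_i^{5/4}\leq t_{i+1}\leq t_i^{3/2},\qquad
\sum_i t_i/t_{i+1}=O(1).
\]
In particular, $O(\lg\lg N)$ of the numbers $t_i$ are at most $N$. Those that
we need are computed once, in advance.

The queue stores \emph{records}. Each element has one \emph{live} record,
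which carries its current key. When the element is deleted or its key is
decreased, the record is marked \emph{dead}. It stays where it is, and counts
in all the sizes below, until it is explicitly \emph{dropped}. Serial numbers
are appended to the keys to make the keys of all records distinct.

There are \emph{boundaries} $-\infty=a_0<a_1\leq a_2\leq\cdots$, and initially
$a_i=+\infty$ for all $i\geq1$. \emph{Level} $i$ holds the records whose keys
lie in the range $[a_i,a_{i+1})$. The pairs $(a_i,i)$ with finite $a_i$ are
kept in a fusion node, so the level of a key is found in constant time. Levels
are allocated when first used.

Level $0$ is a plain list. For $i\geq1$, the range of level $i$ is divided
into consecutive non-empty subranges, each belonging to a \emph{bucket}. A
bucket is an unsorted linked list of records from its subrange, stored with
its length. The level also guards a \emph{violation list} of records that have
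not yet been put into their buckets. (These lists are unrelated to those of
the heaps.) A level $i\geq1$ without buckets is \emph{vacant}; it has
$a_i=a_{i+1}$ and no records.

If level $i$ holds $W_i$ records, its \emph{digit} is
$d_i=\lceil W_i/(2t_{i+1})\rceil$. The digits lie in $\{0,1,2,3\}$. A $3$ is
repaired at once, and a $0$ is repaired when a \Findmin{} requires it. As only
the total time matters here, we do not need the regularity condition by which
\cite{EK11} limits the number of fixes per operation. The following
constraints hold between operations.

\begin{description}
\item[(i)] $d_i\leq2$; that is, $W_i\leq4t_{i+1}$.
\item[(ii)] Every bucket of level $i$ has fewer than $4t_i$ records. At most
  one of them is \emph{light}, meaning that it has fewer than $t_i$ records.
\item[(iii)] The violation list of level $i$ has fewer than $t_i$ records.
\end{description}

During an operation, $W_i$ may exceed its bound by at most $2t_i$, and the
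violation list may reach $t_i$ records. Level $i$ thus always has
$O(t_{i+1}/t_i)=O(\sqrt{t_i})$ buckets.

The procedure $\Reduce(i)$ moves the records of the violation list of level
$i$ into their buckets. It then halves, at the median, every bucket that has
at least $4t_i$ records. Such a bucket has fewer than $5t_i$ records, so each
half has between $2t_i$ and $3t_i$.

\begin{lemma}\label{lem:reduce}
Apart from the halvings, $\Reduce(i)$ takes $O(t_i)$ time.
\end{lemma}

\begin{proof}
Take the keys of the violation list together with the lower ends of the
subranges, letting a lower end precede an equal key. This is a set of $O(t_i)$
keys. Apply Fact~\ref{fact:split} to it, and again to each resulting subset.
This yields an ordered sequence of subsets of size $O(t_i^{1/4})$. Only
$O(\sqrt{t_i})$ of them contain a lower end. These have $O(t_i^{3/4})$ keys in
total, and we sort them by comparisons in $O(t_i)$ time. Each of the other
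subsets lies within one subrange, so a single scan assigns every record to its
bucket.
\qed
\end{proof}

There are two \emph{fixes at position $i$}. They are the only procedures that
change $a_{i+1}$ or move records across it.

\begin{algo}{$\Carry(i)$}
\item \textbf{assert} $d_i=3$
\item \textbf{if} $i=0$: sort level $0$ and detach its $t_1$ largest records
\item \textbf{else}: call $\Reduce(i)$, and detach buckets from the end of
  level $i$ until they hold at least $t_{i+1}$ records
\item concatenate what was detached into a new first bucket of level $i+1$
\item lower $a_{i+1}$ to the start of the detached subranges (for $i=0$, to
  the smallest detached key)
\end{algo}

\noindent
The new bucket has at least $t_{i+1}$ records and fewer than
$t_{i+1}+4t_i\leq2t_{i+1}$. Level $i$ had more than $4t_{i+1}$ records and at
most $4t_{i+1}+2t_i$. It keeps more than $2t_{i+1}$ and at most $4t_{i+1}$, so
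its digit becomes $2$. The lists are concatenated without being scanned.
Hence, apart from halvings, the fix takes only $O(t_i)$ time.

\begin{algo}{$\Borrow(i)$}
\item \textbf{assert} level $0$ is empty, levels $1,\ldots,i$ are vacant, and
  level $i+1$ is not
\item call $\Reduce(i+1)$, detach the first bucket of level $i+1$, and raise
  $a_{i+1}$ to the end of its subrange
\item drop the dead records of the detached bucket
\item \textbf{if} $i=0$: put the remaining records into level $0$
\item \textbf{else if} fewer than $t_i$ records remain (possibly none): make
  them the only bucket of level $i$
\item \textbf{else}: split them using Fact~\ref{fact:split}, and concatenate
  consecutive subsets into buckets of level $i$, each having at least $t_i$
  and fewer than $3t_i$ records
\end{algo}

\noindent
The detached bucket has fewer than $4t_{i+1}\leq t_i^2$ records. Thus $d_i$
becomes at most $2$, and the subsets in step 6 have at most $t_i$ records
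each. We form the buckets greedily, ending each one as soon as it has at least
$t_i$ records and adding any remainder to the last. The first subrange starts
at $a_i$, and each of the others at the smallest key of its bucket. Apart from
halvings, the fix takes $O(t_{i+1})$ time.

Buckets never shrink. A light bucket is created only in step 5 of \Borrow{},
in a level that was vacant. Every bucket of level $i$ is created with at most
$3t_i$ records. In particular, both fixes preserve constraint (ii).

The queue operations are now short.

\begin{description}
\item[\Insert{}:] Create a live record and find its level $i$. If $i=0$, add
  it to that level. Otherwise, add it to the violation list of level $i$, and
  call $\Reduce(i)$ if this list has $t_i$ records. Then, as long as $d_i=3$,
  call $\Carry(i)$ and increase $i$ by one.
\item[\Decrease{}:] The new key is assumed to be strictly smaller. Mark the
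  record of the element dead, and create a new record as in \Insert{}.
\item[\Delete{}:] Mark the record of the element dead.
\item[\Findmin{}:] If a count of the elements shows that the queue is empty,
  report this. Otherwise, drop the dead records of level $0$. As long as level
  $0$ is empty, scan for the lowest level $i+1\geq1$ that is not vacant and
  call $\Borrow(i)$. Return the element of the smallest record in level $0$.
\end{description}

The answer of \Findmin{} is correct because level $0$ then contains only live
records and all other records have larger keys. To state the running time, let
\[
\psi(\delta,N)=\sum_{i\,:\,t_i\leq2N}\min\{\delta,t_i\}.
\]
A \emph{burst} is a set of \Delete{} operations on one queue with no \Findmin{}
on that queue between any two of them. Other operations may intervene.

\begin{lemma}\label{lem:burst}
Consider $q\leq n^{O(1)}$ operations on an initially empty queue, and any
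partition of the \Delete{} operations into bursts. For each burst, let
$\delta$ be its size, and let $N$ bound the number of elements in the queue at
all times before its last \Delete{}. The operations take
$O(q+\sum\psi(\delta,N))$ time, where the sum is over the bursts.
\end{lemma}

\begin{proof}
Let $\beta_i$ and $\kappa_i$ be the numbers of calls of $\Borrow(i)$ and
$\Carry(i)$, and let $Z=\sum_i\beta_it_{i+1}$. At most $q$ records are
created, and each passes through a violation list at most once. A call of
$\Reduce(i)$ made directly by \Insert{} or \Decrease{} is paid for by the
$t_i$ records on the list. A halving in level $i$ is paid for by the records,
at least $t_i$ of them, that the bucket has received from the violation list
since its creation. Level $0$ has constant size. The borrows, including the
scans that precede them, take $O(Z)$ time. The total time is therefore
$O(q+Z+\sum_i\kappa_it_i)$.

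\smallskip\noindent\emph{Carries.}
A record enters the levels $0,\ldots,i$ either by being created or through a
$\Borrow(i)$, which brings fewer than $4t_{i+1}$ records. Each $\Carry(i)$
takes at least $t_{i+1}$ records out of these levels. So
$\kappa_i\leq q/t_{i+1}+4\beta_i$, and $\sum_i\kappa_it_i=O(q+Z)$. It remains
to bound $Z$.

\smallskip\noindent\emph{Borrows.}
Consider a call $F$ of $\Borrow(i)$, and let $F'$ be the previous fix at
position $i$. It exists because $a_{i+1}$ is finite when $F$ starts.

Suppose first that $F'$ is a borrow that detached a light bucket. That bucket
was created by a $\Borrow(i+1)$, so this case arises at most $\beta_{i+1}$
times at position $i$. Over all positions it contributes at most
$\sum_i\beta_{i+1}t_{i+1}\leq Z/4$ to $Z$.

Otherwise we choose $t_{i+1}$ records as \emph{witnesses} for $F$. If $F'$ is
a borrow, they are taken from the bucket that it detached. If $F'$ is a carry,
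they are taken from the records that it left in level $i$. There are two
cases.

\begin{description}
\item[Case 1.] At least half of the witnesses were dead at the time of $F'$.
  We charge one unit to each of these. If $F'$ is a borrow, it dropped them,
  and a record is charged in this way at most once. If $F'$ is a carry, they
  were in level $i$ after $F'$ and are gone when $F$ starts. A dead record
  never moves down, and there was no $\Carry(i)$ in between, so they were
  dropped from level $i$ between $F'$ and $F$. The level from which a record
  is dropped and the time when this happens determine $F$. Hence a record is
  charged at most once in this way as well. In total, Case 1 charges at most
  $2q$ units.

\item[Case 2.] More than half of the witnesses were live at the time of $F'$.
  Their elements are distinct, and their keys were below $a_{i+1}$ just after
  $F'$. This boundary does not change until $F$, and a \Decrease{} keeps a key
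  below it. When $F$ starts, there is no record below $a_{i+1}$. Each of these
  elements was therefore deleted between $F'$ and $F$, and we charge one unit
  to one such \Delete{} for each.

  Consider a burst with parameters $\delta$ and $N$. A \Delete{} can be
  charged at position $i$ only by the first $\Borrow(i)$ that follows it.
  Borrows occur only within \Findmin{}, so this call is the same for all
  members of the burst. The burst is thus charged at most
  $\min\{\delta,t_{i+1}\}$ units at position $i$. If it is charged at all, the
  queue held more than $t_{i+1}/2$ elements at the time of $F'$, which
  precedes the last \Delete{} of the burst; so $t_{i+1}\leq2N$. Over all
  positions, the burst is charged at most $\psi(\delta,N)$ units.
\end{description}

In both cases $F$ charges at least $t_{i+1}/2$ units. Hence
\[
Z\leq Z/4+2\Bigl(2q+\sum\psi(\delta,N)\Bigr),
\]
which gives the bound. The argument applies to every finite prefix of the
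computation, so it also shows that \Findmin{} terminates.
\qed
\end{proof}

\section{Analysis of the Deletions}\label{sec:analysis}

An isolated \Delete{} costs $\psi(1,N)=O(\lg\lg N)$, and there may be
$\Theta(m)$ deletions. We show that, through their bursts, they cost much less
than this on average.

\begin{lemma}\label{lem:telescope}
The algorithm spends $O(m+n\lg\lg n)$ time inside the queues.
\end{lemma}

\begin{proof}
There are $O(m)$ queue operations, so by Lemma~\ref{lem:burst} it suffices to
partition the deletions into bursts and to bound $\sum\psi(\delta,N)$. A queue
stays with one heap until it is dismissed, and the mass of a heap never
decreases. We may therefore take for $N$ the mass of the heap at the end of
the burst. All masses are at most $n^{O(1)}$.

Each \Delete{} made in step 1 of a \Merge{} forms a burst of its own. There
are fewer than $n$ of them, and they contribute $O(n\lg\lg n)$.

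All other deletions are made in step 1 of \Extend{}. Say that the heap of the
top \emph{falls asleep} when an \Extend{} begins. It \emph{wakes up} when it
next takes part in a \Merge{}, in which it plays the role of $H_{k-1}$. Every
sleep ends, because the algorithm finishes with a single node. During step 1
of an \Extend{}, all existing heaps are asleep. No \Findmin{} is applied to a
sleeping heap, and its mass does not change. The deletions made in one heap
during one sleep therefore form a burst.

For a sleep $S$, let $\delta_S$ be the number of slots removed from the heap
during $S$. This bounds the size of the burst. Let $\mu_S$ be the mass of the
sleeping heap, and $\nu_S$ the mass of the heap with which it is joined on
waking up. Define
\[
I_S=\{\,i:2\nu_S<t_i\leq2\mu_S\,\}.
\]
In $\psi(\delta_S,\mu_S)$, we bound the terms with $i\in I_S$ by $\delta_S$
and the others by $t_i$. The latter satisfy $t_i\leq2\min\{\mu_S,\nu_S\}$ and
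grow geometrically, so
\begin{equation}\label{eq:sleep}
\psi(\delta_S,\mu_S)\leq3\min\{\mu_S,\nu_S\}+\delta_S\,|I_S|.
\end{equation}
Different sleeps end in different joins. By Lemma~\ref{lem:join}, the first
terms of (\ref{eq:sleep}) sum to $O(m)$.

For the second terms, let each slot removed during $S$ pay $|I_S|$. Fix a
vertex $x$, and consider the slots removed by $\Extend(x)$. By rule (a), they
lie in different heaps. Take two of these heaps, $H_j$ and $H_{j'}$ with
$j<j'$, and let $S$ and $S'$ be their current sleeps. The heap $H_j$ wakes up
only after all later heaps of the path have been joined into one, and that
heap contains the closed clusters of $H_{j'}$. Hence $\nu_S\geq\mu_{S'}$.
Every $i\in I_{S'}$ has $t_i\leq2\mu_{S'}\leq2\nu_S$, and so $i\notin I_S$.

The sets $I_S$ paid for by the slots of $x$ are thus pairwise disjoint. They
are all contained in the set of the $O(\lg\lg n)$ indices $i$ for which $t_i$
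is at most twice the largest mass. Together, the slots of $x$ pay
$O(\lg\lg n)$. Each vertex is appended to the path once, so the second terms
sum to $O(n\lg\lg n)$.
\qed
\end{proof}

\section{Summarizing the Results}

The terms of $\psi(\delta,N)$ with $t_i\leq\delta$ sum to $O(\delta)$, and the
others can be counted using $t_{i+1}\geq t_i^{5/4}$. Lemma~\ref{lem:burst}
therefore gives the following, for sequences of $n^{O(1)}$ operations.

\begin{theorem}
On a word RAM there is a deterministic priority queue for integer keys that
supports \Insert{}, \Decrease{}, and \Findmin{} in constant amortized time,
and in which a burst of $\delta$ deletions takes
\[
O\!\left(\delta\,\lg\Bigl(2+\frac{\lg N}{\lg(\delta+1)}\Bigr)\right)
\]
amortized time, where $N$ is the largest number of elements stored so far.
\end{theorem}

By \S\ref{sec:operations} and Lemma~\ref{lem:telescope}, all the rounds of the
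contraction method take $O(m+n\lg\lg n)$ time. Only $O(m)$ slots, chunks,
clusters, and records are ever created. The fusion nodes, buckets, and levels
take space linear in the number of these objects. With the expansion described
in the appendix, we obtain our main result.

\begin{theorem}
Given a directed graph with $n$ vertices and $m$ edges whose weights are
word-size integers, and a root $r$, a deterministic word-RAM algorithm finds a
minimum-weight arborescence rooted at $r$, or reports that none exists, in
$O(m+n\lg\lg n)$ time and $O(m+n)$ space.
\end{theorem}

The same bounds hold for maximum-weight branchings: negate the weights, and
add a new root with an edge of weight zero to every vertex.

\section{Conclusions}

Minimum arborescences with integer weights can be found as fast as Thorup's
algorithm finds shortest paths. Compared with the earlier algorithms, ours has
the following advantages.
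\begin{itemize}
\item It is asymptotically faster than both earlier deterministic bounds when
  $m=\omega(n)$ and $m=o(n\lg n)$, and it is never asymptotically slower.
\item It needs neither a meld nor a move operation in its priority queue. The
  queue knows nothing about the graph, and is used only through
  Lemma~\ref{lem:burst}.
\end{itemize}
It also has drawbacks.
\begin{itemize}
\item It relies on multiplication and on the word-parallel methods behind
  Facts~\ref{fact:split} and~\ref{fact:fusion}. It does not apply to real
  weights, and its constant factors are large.
\item For $m=o(n\sqrt{\lg\lg n})$, the randomized bound of \cite{MTTZ06}
  remains better.
\end{itemize}

For weights bounded by $C$, Thorup \cite{Tho04} also finds shortest paths in
$O(m+n\lg\lg C)$ time, and we have not matched that refinement. The main
question left is whether the term $n\lg\lg n$ can be lowered while the
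dependence on $m$ stays linear. By the reduction in the introduction, a
positive answer would give the same improvement for finding a shortest path
between two vertices of a directed graph.

\begin{thebibliography}{99}

\bibitem{BFPRT73}
Blum, M., Floyd, R.W., Pratt, V., Rivest, R.L., Tarjan, R.E.: Time bounds for
selection. J. Comput. Syst. Sci. 7(4), 448--461 (1973)

\bibitem{Boc71}
Bock, F.: An algorithm to construct a minimum directed spanning tree in a
directed network. In: Developments in Operations Research, pp. 29--44. Gordon
and Breach (1971)

\bibitem{Bro96}
Brodal, G.S.: Worst-case efficient priority queues. In: 7th ACM-SIAM Symposium
on Discrete Algorithms, pp. 52--58 (1996)

\bibitem{CFM79}
Camerini, P.M., Fratta, L., Maffioli, F.: A note on finding optimum
branchings. Networks 9(4), 309--312 (1979)

\bibitem{CL65}
Chu, Y.J., Liu, T.H.: On the shortest arborescence of a directed graph.
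Scientia Sinica 14, 1396--1400 (1965)

\bibitem{CK77}
Clancy, M.J., Knuth, D.E.: A programming and problem-solving seminar.
Technical Report STAN-CS-77-606, Stanford University (1977)

\bibitem{Edm67}
Edmonds, J.: Optimum branchings. J. Res. Nat. Bur. Standards 71B, 233--240
(1967)

\bibitem{EK11}
Elmasry, A., Katajainen, J.: Worst-case optimal priority queues via extended
regular counters. arXiv preprint (December 2011)

\bibitem{FT87}
Fredman, M.L., Tarjan, R.E.: Fibonacci heaps and their uses in improved
network optimization algorithms. J. ACM 34(3), 596--615 (1987)

\bibitem{FW94}
Fredman, M.L., Willard, D.E.: Trans-dichotomous algorithms for minimum
spanning trees and shortest paths. J. Comput. Syst. Sci. 48(3), 533--551
(1994)

\bibitem{GGST86}
Gabow, H.N., Galil, Z., Spencer, T., Tarjan, R.E.: Efficient algorithms for
finding minimum spanning trees in undirected and directed graphs.
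Combinatorica 6(2), 109--122 (1986)

\bibitem{HT02}
Han, Y., Thorup, M.: Integer sorting in $O(n\sqrt{\log\log n})$ expected time
and linear space. In: 43rd IEEE Symposium on Foundations of Computer Science,
pp. 135--144 (2002)

\bibitem{KST02}
Kaplan, H., Shafrir, N., Tarjan, R.E.: Meldable heaps and Boolean union-find.
In: 34th ACM Symposium on Theory of Computing, pp. 573--582 (2002)

\bibitem{MTTZ06}
Mendelson, R., Tarjan, R.E., Thorup, M., Zwick, U.: Melding priority queues.
ACM Trans. Algorithms 2(4), 535--556 (2006)

\bibitem{PT14}
P\u{a}tra\c{s}cu, M., Thorup, M.: Dynamic integer sets with optimal rank,
select, and predecessor search. In: 55th IEEE Symposium on Foundations of
Computer Science, pp. 166--175 (2014)

\bibitem{SZ22}
Sandlund, B., Zhang, L.: Selectable heaps and optimal lazy search trees. In:
33rd ACM-SIAM Symposium on Discrete Algorithms (2022). arXiv:2011.11772

\bibitem{Tar75}
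Tarjan, R.E.: Efficiency of a good but not linear set union algorithm. J. ACM
22(2), 215--225 (1975)

\bibitem{Tar77}
Tarjan, R.E.: Finding optimum branchings. Networks 7(1), 25--35 (1977)

\bibitem{Tho04}
Thorup, M.: Integer priority queues with decrease key in constant time and the
single source shortest paths problem. J. Comput. Syst. Sci. 69(3), 330--353
(2004)

\end{thebibliography}

\appendix
\section{Filling in the Classical Part}

For readers who do not know the contraction method, we prove here that its
output determines a minimum arborescence. Nothing in this appendix is new; see
\cite{CFM79,Edm67,GGST86}.

\subsection{The Contraction Tree}

Strong connectivity guarantees that every round finds an edge to select. Call
a set of vertices a \emph{supernode} if it is the top at the start of some
round or is the whole vertex set $V$. The supernodes form a tree. Its leaves
are the vertices, and the children of an inner supernode are the nodes
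$v_j,\ldots,v_k$, with $j<k$, of the round that formed it. Each supernode
$X\neq V$ is the top at the start of exactly one round, which defines $e(X)$
and $y(X)$. Hence there are at most $2n-2$ rounds.

When $v_j,\ldots,v_k$ are united, the edge $e(v_h)$ comes from $v_{h+1}$ for
$j\leq h<k$, and $e(v_k)$ comes from $v_j$. The selected edges of the children
of a supernode therefore form a cycle through those children.

An edge \emph{enters} a set if its head is inside and its tail is outside.
Reduced weights never become negative. Thus $y(X)\geq0$ for all $X$, and every
edge $e$ satisfies
\begin{equation}\label{eq:dual}
c(e)\geq\sum_{X\,:\,e\text{ enters }X}y(X).
\end{equation}
The reduced weight of $e(X)$ is zero after its selection, and $e(X)$ enters no
supernode larger than $X$. So (\ref{eq:dual}) holds with equality for every
selected edge.

\subsection{Expanding the Tree}

For a supernode $Y$ and a vertex $z\in Y$, define an edge set $T(Y,z)$ as
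follows. It is empty if $Y=\{z\}$. Otherwise, let $X_0$ be the child of $Y$
that contains $z$. Then $T(Y,z)$ consists of $T(X_0,z)$ and, for each other
child $X$, of the edge $e(X)$ and the set $T(X,z_X)$, where $z_X$ is the head
of $e(X)$.

The edges $e(X)$ taken here form the cycle through the children, minus its
edge into $X_0$. By induction, $T(Y,z)$ is therefore an arborescence of $Y$
rooted at $z$. The edge $e(X)$ enters exactly those supernodes within $X$ that
contain $z_X$. Again by induction, $T(Y,z)$ enters each supernode within $Y$
exactly once if that supernode does not contain $z$, and not at all if it
does.

Since (\ref{eq:dual}) is tight for the selected edges, $T(V,r)$ has weight
$\sum_{X\not\ni r}y(X)$. Any arborescence rooted at $r$ enters each supernode
$X\not\ni r$ at least once, so by (\ref{eq:dual}) it weighs at least as much.
Hence $T(V,r)$ is a minimum arborescence.

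To compute $T(Y,z)$, walk up the contraction tree from $z$ to $Y$. For each
child $X$ that hangs off this walk, output $e(X)$ and compute $T(X,z_X)$ in
the same way. Every edge of the contraction tree is handled once, so $T(V,r)$
is found in $O(n)$ time.

\end{document}
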